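\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{propositionalpha}[theoremalpha]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Cliff}{\operatorname{Cliff}}

\begin{document}

\title{The degree of irrationality of some symmetric squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
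\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge 2$, and write $C^{(2)}$ for its symmetric square. The \textit{degree of irrationality} of this surface is
\[
\irr\big(C^{(2)}\big) \ = \ \min\big\{\, \deg f \ \big| \ f: C^{(2)}\dra \PP^2 \text{ is a dominant rational map}\,\big\}.
\]
It was studied by Bastianelli \cite{B}, who described three ways of producing such a map. One can symmetrize a pencil, send two points of a plane model to the line joining them, or intersect the secants of a space model with a fixed plane. Let $\delta_1$ be the gonality of $C$, and for $r=2,3$ let $\delta_r$ be the least degree of a non-degenerate birational model of $C$ in $\PP^r$. The three constructions give
\[
\irr\big(C^{(2)}\big)\ \le\ \min\left\{ \delta_1^2\, ,\ \binom{\delta_2}{2}\, ,\ \binom{\delta_3-1}{2}-g\right\}. \tag{$\star$}
\]
Bastianelli proved that equality holds for hyperelliptic curves of genus $g\ge 4$, and that $\irr(C^{(2)})\ge g-1$ for a very general curve of genus $g \ge 4$. Recently Izadi, Martin and Zhang \cite{IMZ} computed the invariant for trigonal and bielliptic curves of large genus, and for very general $k$-gonal curves whose genus exceeds an explicit bound, which is at least $k^2$.

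Smooth plane curves and curves with general moduli lie outside these ranges. The problem of whether $(\star)$ is sharp for them arises already in genus three, where $C^{(2)}$ is the theta divisor of the Jacobian and $(\star)$ gives the degree six of the Gauss map. Chen and Martin \cite[\S 1.4]{CM} ask whether, for a general curve of genus three, the Gauss map has the least possible degree. We show that it does not, and we determine the true value.

\begin{theoremalpha}\label{ThmA}
If $C$ is any curve of genus three, then $\irr(C^{(2)})=4$.
\end{theoremalpha}

\noindent The inequality $\irr(C^{(2)})\ge 4$, which settles the hyperelliptic case, is announced in \cite{CM} as forthcoming work of Martin; we include a short proof. The new point is that a bitangent of a plane quartic gives rise to a map of degree four.

Our main result is that in large degree bitangents account for all the minimal maps. It is an analogue for $C^{(2)}$ of Noether's theorem on the gonality of plane curves.

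\begin{theoremalpha}\label{ThmB}
Let $C\subseteq \PP^2$ be a very general curve of degree $d\ge 12$. Then
\[
\irr\big(C^{(2)}\big)\ =\ \binom d2-2 .
\]
Up to Cremona transformations of the target, the maps $C^{(2)}\dra\PP^2$ of this degree are in natural bijection with the $\frac12 d(d-2)(d^2-9)$ bitangents of $C$.
\end{theoremalpha}

\noindent By Theorem \ref{ThmA}, the same formula for $\irr(C^{(2)})$ holds when $d=4$. The maps are quite explicit: if the bitangent is the line at infinity, touching $C$ at $[1,0,0]$ and $[0,1,0]$, then one sends
\[
(x_1,y_1)+(x_2,y_2)\ \longmapsto\ [\,x_1-x_2\, ,\ y_1-y_2\, ,\ x_1y_1-x_2y_2\,].
\]

Using two nodes in place of the two points of tangency, one also improves on $(\star)$ for general curves.

\begin{propositionalpha}\label{PropC}
If $C$ is a general curve of genus $g\ge 6$, then
\[
\irr\big(C^{(2)}\big)\ \le\ \binom{\delta_2}{2}-4 .
\]
Consequently the inequality $(\star)$ is strict, except possibly when $g=8$ or $g=20$.
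\end{propositionalpha}

The construction appears in \S 1, together with the proof of Proposition \ref{PropC}. In \S 2 we use traces of holomorphic forms, in the manner of \cite{Mumford}, \cite{AP} and \cite{B}, to study the fibres of an arbitrary map, and we deduce Theorem \ref{ThmA}. Theorem \ref{ThmB} is established in \S 3. The main step there is to show that the pairs in a fibre of a map of small degree are orbits of a single linear involution of the plane. An appendix collects the facts about plane curves that we need.

\section{Maps defined by involutions of the plane}

By an \textit{involution} of $\PP^2$ we mean a projective linear transformation of order two. Its fixed locus consists of a line, the \textit{axis}, and a point off that line, the \textit{center}. Every orbit is collinear with the center.

Fix distinct points $P,Q\in \PP^2$, and choose coordinates in which $P=[1,0,0]$ and $Q=[0,1,0]$. The involutions exchanging $P$ and $Q$ preserve the line at infinity, and they are precisely the maps
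\begin{equation}\label{iota}
\iota_{a,b}(x,y)\ =\ \Big(ay+b\, ,\ \frac{x-b}{a}\Big), \qquad (a,b)\in \CC^*\times\CC .
\end{equation}
The axis of $\iota_{a,b}$ is the line $x=ay+b$. Two points $(x_1,y_1)$, $(x_2,y_2)$ with $x_1\ne x_2$ and $y_1\ne y_2$ are exchanged by exactly one of these involutions, namely the one with
\begin{equation}\label{ab}
a\,=\,\frac{x_2-x_1}{y_1-y_2}\ \ ,\ \ b\,=\,\frac{x_1y_1-x_2y_2}{y_1-y_2}.
\end{equation}
So if $C$ is the normalization of an irreducible plane curve other than a line, then \eqref{ab} defines a rational map
\[
\phi_{P,Q}: C^{(2)}\dra \CC^*\times \CC\ \subseteq\ \PP^2 .
\]

\begin{theorem}\label{Construction}
Let $\Gamma\subseteq\PP^2$ be an irreducible curve of degree $d$ whose normalization $C$ has genus at least two. Then $\phi_{P,Q}$ is dominant, and
\[
\deg \phi_{P,Q}\ \le\ \binom d2\, -\, i_P\big(\Gamma,\iota\Gamma\big),
\]
where $\iota$ is a general involution exchanging $P$ and $Q$, and $i_P$ denotes intersection multiplicity at $P$. In particular:
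\begin{itemize}
\item[$(i)$.] If the line $\overline{PQ}$ is tangent to $\Gamma$ at smooth points $P$ and $Q$, then $\deg\phi_{P,Q}\le\binom d2-2$.
\item[$(ii)$.] If $P$ and $Q$ are singular points of $\Gamma$, then $\deg\phi_{P,Q}\le\binom d2-4$.
\end{itemize}
\end{theorem}

\begin{proof}
The fibre over $(a,b)$ consists of orbits of $\iota=\iota_{a,b}$ contained in $\Gamma\cap\iota\Gamma$, so it is finite unless $\iota\Gamma=\Gamma$. Only finitely many involutions preserve $\Gamma$, and a general pair of points of $\Gamma$ is not an orbit of any of them. Hence $\phi_{P,Q}$ is generically finite, say of degree $k$.

Now take $(a,b)$ general. The fibre supplies $2k$ distinct affine points of $\Gamma\cap\iota\Gamma$ off the axis. The axis is a general line, and it supplies $d$ more. Finally, $P$ and $Q$ contribute equally, since $\iota$ exchanges them. So by B\'ezout's theorem
\[
d^2\ \ge\ 2k+d+2\cdot i_P(\Gamma,\iota\Gamma),
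\]
which is the stated inequality. In case (i) both $\Gamma$ and $\iota\Gamma$ are tangent to $\overline{PQ}$ at $P$, and in case (ii) both are singular at $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropC}]
By Brill--Noether theory, a general curve has $\delta_r=r+\lceil rg/(r+1)\rceil$, and it has a nodal plane model of degree $\delta_2$ (see \cite[Chapter V]{ACGH} and \cite{EH}). The number of nodes is $\binom{\delta_2-1}{2}-g\ge 2$, so Theorem \ref{Construction}(ii) applies.

It remains to compare the new bound with the first and third terms of $(\star)$. One has
\[
\binom{\delta_2}{2}-4\, \le\, \frac{2g^2+13g-16}{9},
\]
whereas
\[
\delta_1^2\,\ge\,\frac{(g+2)^2}{4}\quad \text{and} \quad \binom{\delta_3-1}{2}-g\,\ge\,\frac{9g^2+4g+32}{32}.
\]
The last two fractions exceed the first by $(g^2-16g+100)/36$ and $(g-20)(17g-40)/288$ respectively, and both differences are positive when $g\ge 21$. The remaining cases are as follows:
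\[
\begin{array}{c|ccccccccccccc}
g&6&7&9&10&11&12&13&14&15&16&17&18&19\\ \hline
(\star)&15&21&27&35&44&43&53&64&66&75&88&91&105\\
\binom{\delta_2}{2}-4&11&17&24&32&41&41&51&62&62&74&87&87&101
\end{array}
\]
\end{proof}

\begin{remark} (\textbf{Singular space models}).
The map $\phi_{P,Q}$ records the directions of the secants to the image of $\Gamma$ under $(x,y)\mapsto(x,y,xy)$. So it can be seen as Bastianelli's third construction, applied to a space model that has large degree but is very singular.
\end{remark}

\section{The fibres of a map to the plane}

Let $C$ be a curve of genus $g\ge2$, and let $f:C^{(2)}\dra\PP^2$ be a dominant map of degree $k$. For a general point $t\in\PP^2$, write
\[
f^{-1}(t)\,=\,\{p_1+q_1,\ldots,p_k+q_k\}\ \ ,\ \ N\,=\,N_t\,=\,\sum_j (p_j+q_j).
\]
Thus $N_t$ is an effective divisor of degree $2k$ on $C$. For general $t$ it avoids any given finite subset of $C$.

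Near $t$ the points $p_j,q_j$ are holomorphic functions, and each pair $(p_j,q_j)$ is a local isomorphism from $\PP^2$ to $C\times C$. A form $\omega\in H^0(K_C)$ induces a one-form on $C^{(2)}$, whose pull-back under the $j^{\text{th}}$ branch is
\[
\alpha_j(\omega)\ =\ p_j^*\omega+q_j^*\omega\ \in\ T\,=_{\text{def}}\,T_t^*\PP^2 .
\]
The trace under $f$ of a holomorphic form is holomorphic \cite{Mumford}, and $\PP^2$ carries no non-zero holomorphic forms of positive degree. Therefore
\begin{equation}\label{Trace}
\sum_j\alpha_j(\omega)\,=\,0\ \ ,\ \ \sum_j\alpha_j(\omega)\wedge\alpha_j(\omega')\,=\,0
\end{equation}
for all $\omega,\omega'\in H^0(K_C)$.

\begin{proposition}\label{Conditions}
The support of $N$ imposes at most $k-1$ conditions on $H^0(K_C)$.
\end{proposition}

\begin{proof}
Equip $T^{\oplus k}$ with the symplectic form $\sum v_j\wedge w_j$. The diagonal copy of $T$ is non-degenerate, so its orthogonal complement $\{\sum v_j=0\}$ is a symplectic space of dimension $2k-2$. By \eqref{Trace}, the image of $\omega\mapsto(\alpha_j(\omega))_j$ is an isotropic subspace of this complement, and hence has dimension at most $k-1$. The kernel consists of the forms vanishing at all the $p_j$ and $q_j$.
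\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Let $\gamma:C^{(2)}\dra|K_C|=\PP^2$ be the Gauss map, which sends a general pair to the canonical divisor containing it. If $C$ is hyperelliptic, then $\gamma$ has degree four. Otherwise $C$ is a smooth plane quartic. It has $28$ bitangents, and at most $12$ of these are hyperflex lines, since each hyperflex absorbs two of the $24$ flexes. So some line is tangent to $C$ at two distinct points, and Theorem \ref{Construction}(i) produces a map of degree at most four.

Suppose now that $f$ has degree $k\le3$. A general pair already imposes two conditions on $H^0(K_C)$. So Proposition \ref{Conditions} shows that $k=3$ and that $\gamma$ is constant on the general fibre of $f$. Thus $\gamma$ factors through $f$. This is impossible in the hyperelliptic case, where $\deg\gamma=4$. For a quartic, the monodromy of $\gamma$ is the action of $S_4$ on the six pairs in a line section. The factorization would place the stabilizer $\langle(12),(34)\rangle$ of a pair inside a subgroup of index two. But the only such subgroup is $A_4$, which contains no transposition.
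\end{proof}

In higher genus we need to know that the pairs in a fibre are disjoint. The next statement is in the spirit of the lower bound in \cite{B}.

\begin{proposition}\label{Reduced}
Assume that $C$ admits no morphism of degree $\ge2$ onto a curve of positive genus, and that $k<\binom{\gon(C)+1}{2}$. Then $N$ is reduced and non-special, and $k\ge g+1$.
\end{proposition}

\begin{proof}
Let $v$ be the degree onto its image of the generically finite map
\[
C\times C\dra C\times\PP^2\ \ ,\ \ (p,q)\mapsto\big(p,f(p+q)\big).
\]
For general $t$, each point in the support of $N$ belongs to exactly $v$ of the pairs $p_j+q_j$. The support then has at least $v+1$ points, so $k\ge\binom{v+1}2$. On the other hand, for general $p$ the map $q\mapsto f(p+q)$ has degree $v$ onto its image. If $v\ge2$ this image is rational, so $v\ge\gon(C)$, against the hypothesis on $k$. Hence $v=1$, i.e.\ $N$ is reduced.

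By Proposition \ref{Conditions} and Riemann--Roch, $h^0(N)\ge 2k+1-(k-1)=k+2$. So $N$ is non-special by Clifford's theorem. It therefore imposes $g$ conditions on $H^0(K_C)$, whence $g\le k-1$.
\end{proof}

\section{The symmetric square of a plane curve}

Throughout this section $C\subseteq\PP^2$ is a very general curve of degree $d\ge12$, and $f:C^{(2)}\dra\PP^2$ is a dominant map of degree
\[
k\ =\ \binom d2-s\ \ ,\ \ s\ge2 .
\]
Since $\gon(C)=d-1$, Proposition \ref{Reduced} applies thanks to Lemma \ref{Generic}(i). Thus $N=N_t$ consists of $2k$ distinct points, it lies on no plane curve of degree $\le d-3$, and
\begin{equation}\label{sBound}
s\ \le\ d-2 .
\end{equation}
Let $\sigma:N\lra N$ be the permutation exchanging $p_j$ and $q_j$ for every $j$.

\begin{theorem}\label{Linear}
For general $t$, there is a unique involution $\iota_t$ of $\PP^2$ that restricts to $\sigma$ on $N_t$.
\end{theorem}

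\begin{proof}
Fix affine coordinates $x,y$, and let $H$ be the divisor cut on $C$ by the line at infinity. We may suppose that $N$ is disjoint from $H$. For $j<d$, identify $H^0(\OO_C(jH))$ with the space $S_j$ of polynomials of degree $\le j$.

\medskip
\noindent\textit{Step 1. Two isotropic subspaces.}
One has $H^0(K_C)=S_{d-3}\cdot\omega_0$, where $\omega_0$ has no zeros on the affine part of $C$. Fix an isomorphism $\Lambda^2T\cong\CC$ and put
\[
c(p_j)\ =\ -c(q_j)\ =\ p_j^*\omega_0\wedge q_j^*\omega_0\ \ne\ 0 .
\]
Then
\[
\langle u,u'\rangle\ =\ \sum_{p\in N}c(p)\,u(p)\,u'(\sigma p)
\]
is a symplectic form on the $2k$-dimensional space of functions on $N$. The second identity in \eqref{Trace} says that it vanishes on $S_{d-3}$. Now consider the function $\xi=x\circ\sigma$ on $N$, and the spaces of functions on $N$
\[
W_1\,=\,S_{d-4}+\xi S_{d-4}\ \ ,\ \ W_2\,=\,S_{d-5}+\xi S_{d-5}+\xi^2S_{d-5}.
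\]
Since $\langle\xi^iu,\xi^ju'\rangle=\langle x^ju,x^iu'\rangle$, both are isotropic. Hence
\begin{equation}\label{Iso}
\dim W_1\,\le\, k\ \ ,\ \ \dim W_2\,\le\, k .
\end{equation}

\medskip
\noindent\textit{Step 2. The function $\xi$ extends to $C$.}
Define a rank two bundle $E$ on $C$ by the exact sequence
\[
0\lra E\lra\OO_C\big((d-4)H\big)^{\oplus2}\lra\OO_N\lra0,
\]
where the map on the right is $(u_0,u_1)\mapsto u_0+\xi u_1$. Then $\deg E=d^2-7d+2s$, so by \eqref{sBound}
\begin{equation}\label{degE}
2d\ <\ \deg E\ \le\ d^2-5d-4 .
\end{equation}
Write $r=h^0(E)$. It follows from \eqref{Iso} that
\begin{equation}\label{h0E}
r\ \ge\ 2\binom{d-2}{2}-k\ =\ \binom{d-4}{2}-4+s\ =\ \frac{\deg E}{2}-d+6 .
\end{equation}

We claim that $E$ has a line subbundle $L$ with $h^0(L)\ge r-1$. The argument is the one used to bound Clifford indices in rank two; see \cite{PR} and \cite{LN}. Suppose first that no line subbundle has two independent sections. Then the kernel of $\Lambda^2H^0(E)\to H^0(\det E)$ contains no non-zero decomposable vector. These vectors form a cone of dimension $2r-3$, so Clifford's theorem gives
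\[
2r-3\ \le\ h^0(\det E)\ \le\ \frac{\deg E}{2}+1\ \le\ r+d-5 .
\]
Thus $r\le d-2$, which contradicts \eqref{h0E}. So there is a line subbundle $L\subseteq E$ with $h^0(L)\ge2$. Put $L'=E/L$. Since $h^0(L)+h^0(L')\ge r$, we get from \eqref{h0E} that
\begin{equation}\label{CliffSum}
\Cliff(L)+\Cliff(L')\ \le\ \deg E-2r+4\ \le\ 2(d-4).
\end{equation}
Now $L$ injects into $\OO_C((d-4)H)$, so $h^1(L)\ge3$, and $\Cliff(L)\ge d-4$ by Corollary \ref{Clifford}. Hence $\Cliff(L')\le d-4$. This forces $h^1(L')\ge2$, for otherwise
\[
\Cliff(L')\ =\ \Cliff(K_C-L')\ \ge\ d(d-3)-\deg L'\ >\ 2d .
\]
If in addition $h^0(L')\ge2$, then \eqref{CliffSum} and Corollary \ref{Clifford} show that each of $L$ and $L'$ has degree $d$ or $d(d-4)$. This is incompatible with \eqref{degE}. So $h^0(L')\le1$, proving the claim. Note that a line subbundle with $h^0\ge r-1$ is unique, because any two of them share a non-zero section.

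The saturation of $L$ in $\OO_C((d-4)H)^{\oplus2}$ has the form $\OO_C((d-4)H-G)$, embedded by two sections $g_0,g_1$ of $\OO_C(G)$ with no common zero. Then
\[
L\,=\,\OO_C\big((d-4)H-G-N_0\big),\ \text{ where }\ N_0=\{\,p\in N\mid (g_0+\xi g_1)(p)\ne0\,\}.
\]
The map $p\mapsto(p,\sigma p)$ identifies $N$ with a fibre of $C\times C\dra\PP^2$, on which monodromy acts transitively. By the uniqueness of $L$, the subset $N_0$ is stable under this action. (Equivalently: carry out the construction over the geometric generic point of $\PP^2$, where $L$ is Galois invariant.) But $N_0\ne N$, since $\deg L>0$ and $2k>d(d-4)$. So $N_0$ is empty. In other words, the rational function $\psi=-g_0/g_1$ is regular along $N$, and
\[
\psi|_N\ =\ \xi .
\]
As $N$ is not collinear, $\psi$ is not constant, and we may take $G$ to be its polar divisor.

\medskip
\noindent\textit{Step 3. The function $\psi$ is a ratio of linear forms.}
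Suppose that $\deg G\ge2d-4$. Then Noether's Theorem \ref{Noether} gives
\begin{equation}\label{Syz}
h^0\big((d-4)H-G\big)\,\le\,\binom{d-4}{2}\ \ ,\ \ h^0\big((d-5)H-G\big)\,\le\,\binom{d-5}{2}.
\end{equation}
On the other hand, by Step 2,
\[
h^0\big((d-4)H-G\big)\ \ge\ r-1\ \ge\ \binom{d-4}{2}-(5-s).
\]
So $2\le s\le5$, and a second application of Theorem \ref{Noether} shows that $(d-4)H-G$ has degree at least $(d-6)d-(5-s)$. That is, $\deg G\le2d+5-s$. Therefore
\[
\deg\big((d-5)H+2G-N\big)\ =\ 2\deg G-4d+2s\ \le\ 10\ <\ \gon(C),
\]
and consequently $h^0\big((d-5)H+2G-N\big)\le1$.

The functions $1,\psi,\psi^2$ determine an exact sequence
\[
0\lra\OO_C(-G)^{\oplus2}\lra\OO_C^{\oplus3}\lra\OO_C(2G)\lra0 .
\]
Twist by $(d-5)H$, take global sections, and restrict to $N$. The image of $S_{d-5}^{\oplus3}$ is $W_2$, so \eqref{Syz} yields
\[
\dim W_2\ \ge\ 3\binom{d-3}{2}-2\binom{d-5}{2}-1\ =\ \binom d2+d-13\ >\ k .
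\]
This contradicts \eqref{Iso}. Hence $\deg G\le2d-5$. By Proposition \ref{Collinear}, a general fibre $\{\psi=\lambda\}$ lies on a line. So $1/(\psi-\lambda)$, and with it $\psi$, is a ratio of linear forms.

\medskip
\noindent\textit{Step 4. Conclusion.}
Apply what has been proved to each of the functions $x$, $y$ and $x+y$. We obtain non-constant ratios of linear forms
\[
\psi_1=\ell_1/\ell_0\ ,\quad \psi_2=\ell_2/\ell_0'\ ,\quad \psi_3=\ell_3/\ell_0''
\]
which restrict on $N$ to $x\circ\sigma$, $y\circ\sigma$ and their sum. Since $N$ lies on no cubic, $\psi_1+\psi_2=\psi_3$ identically on $\PP^2$. Comparing poles, we see that $\ell_0$ and $\ell_0'$ are proportional, and we may take them to be equal. The forms $\ell_0,\ell_1,\ell_2$ are independent because $N$ is not collinear. So $\iota_t=[\ell_1,\ell_2,\ell_0]$ is a projective transformation extending $\sigma$. Finally, the fixed points of a non-trivial projective transformation lie on a conic, and $N$ does not. Hence $\iota_t$ is unique, and $\iota_t^2$ is the identity.
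\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
By Theorem \ref{Construction}(i), every bitangent gives a map of degree at most $\binom d2-2$. Conversely, let $f$ be any map of degree $k=\binom d2-s$ with $s\ge2$. We will show that $s=2$, and that $f$ comes from a uniquely determined bitangent.

By uniqueness, $\iota_t$ depends rationally on $t$. For general $t$ it does not preserve $C$, because a general pair is not an orbit of an automorphism of $C$. As $N_t$ lies in the finite set $C\cap\iota_tC$, the map $t\mapsto\iota_t$ is generically finite. So its image is dense in an irreducible surface $\Sigma$ of involutions. The center of $\iota_t$ is not constant, since it lies on a general secant of $C$.

Let $A_t$ be the axis of $\iota_t$. Take homogeneous coordinates in which $\iota_t$ is given by $z\mapsto-z$, and let $F$ be an equation of $C$. Then $F-\iota_t^*F=z\Phi$, where $\Phi$ has degree $d-1$ and restricts to $2\,\partial F/\partial z$ on $A_t=\{z=0\}$. The form $\Phi$ vanishes on $N_t$, so it cuts out a divisor $N_t+B_t$ on $C$. Thus
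\[
C\cdot\iota_tC\ =\ C\cdot A_t+N_t+B_t ,
\]
and the effective divisor $B_t$ has the following properties:
\begin{itemize}
\item[(a)] $\deg B_t=2s\le2d-4$;
\item[(b)] $B_t$ is invariant under $\iota_t$;
\item[(c)] if $p\in B_t$ lies on $A_t$, then the tangent line $T_pC$ passes through the center of $\iota_t$.
\end{itemize}

We claim that $B_t$ is independent of $t$. Call $P\in C$ a \textit{constant point} if it lies in $B_t$ for all general $t$. In that case $t\mapsto\iota_t(P)$ is a rational map from $\PP^2$ to $C$, hence constant, and its value is again a constant point. So the reduced divisor $M_t$ formed by the remaining points of $B_t$ is invariant under $\iota_t$. Suppose that $M_t\ne0$. The $M_t$ are parametrized by a rational variety, so they are linearly equivalent, and they have no point in common. Thus $|M_t|$ is base-point free, and Proposition \ref{Collinear} leaves two possibilities.

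The first is that $M_t$ consists of at least $d-1\ge11$ points on a line $\Lambda$. If $\Lambda\ne A_t$, then $\iota_t$ induces an involution of $\Lambda$ that exchanges at least five pairs of these points. If $\Lambda=A_t$, then by (c) their tangent lines are concurrent at a point off $\Lambda$. Both are excluded by Lemma \ref{Generic}.

The second is that $\deg M_t=2d-4$ and $|M_t|$ is a pencil. A line contains at most $d<2d-5$ points of $M_t$, so $M_t$ contains four points in general position. Hence only finitely many projective transformations preserve it. But then $\dim\Sigma\le1$, a contradiction.

So $B=B_t$ is a fixed divisor of degree $2s\ge4$, and $\iota_t$ permutes its points in a way that does not depend on $t$.

Suppose that $\iota_t$ fixes every point of $B$. As the center moves, these points lie on the axis, and by (c) their tangent lines pass through the center. Two distinct points of $B$ would determine both the axis and the center. So $B=2sP$ for a single point $P$, and $i_P(C,\iota_tC)\ge5$. The involutions whose axis contains $P$ and whose center lies on $T_PC$ form an irreducible surface, which must be $\Sigma$. By semicontinuity, $i_P(C,\iota C)\ge5$ for all of them. Now take affine coordinates $(u,w)$ at $P$ in which $C$ is the graph
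\[
w\ =\ h(u)\ =\ h_2u^2+h_3u^3+\ldots
\]
By Lemma \ref{Generic}(ii), $(h_2,h_3)\ne(0,0)$. The involution $(u,w)\mapsto(-u+\tau w,w)$ belongs to $\Sigma$, and
\[
h(u)-h\big(-u+\tau h(u)\big)\ =\ 2\,(h_3+\tau h_2^2)\,u^3+\ldots
\]
So for general $\tau$ the intersection multiplicity is three, a contradiction.

Therefore the $\iota_t$ exchange two distinct points $P,Q\in B$, and $\Sigma$ is the family \eqref{iota}. The only points of the plane whose image under $\iota_{a,b}$ is independent of $(a,b)$ are $P$ and $Q$. Hence
\[
B\,=\,s\,(P+Q)\ \ ,\ \ s\,=\,i_P(C,\iota_{a,b}C)
\]
for general $(a,b)$. Since $s\ge2$, the involution $\iota_{a,b}$ carries $T_QC$ to $T_PC$. But the only line through $Q$ whose image is independent of $(a,b)$ is the line at infinity. So $\overline{PQ}$ is a bitangent.

By Lemma \ref{Generic}(ii), the contact at each point is simple. Thus $y\sim\alpha x^2$ along the branch of $C$ at $Q$, and $x\sim\beta y^2$ along the branch at $P$, with $\alpha\beta\ne0$. The branch of $\iota_{a,b}C$ at $P$ is then $x\sim a^3\alpha\,y^2$. It meets $C$ with multiplicity exactly two when $a^3\alpha\ne\beta$. So $s=2$, and this proves the formula for $\irr(C^{(2)})$.

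Finally, $\phi_{P,Q}$ is by construction the composition of $f$ with $t\mapsto\iota_t$. As $\deg\phi_{P,Q}\le\binom d2-2=\deg f$, the map $t\mapsto\iota_t$ is birational. Moreover the pair $\{P,Q\}$ has been recovered from the general fibres of $f$, so distinct bitangents give inequivalent maps.
\end{proof}

\begin{remark} (\textbf{Intermediate degrees}).
For a very general plane curve of any degree $d\ge4$, Proposition \ref{Reduced} and Theorem \ref{Construction} give
\[
\binom{d-1}{2}+1\ \le\ \irr\big(C^{(2)}\big)\ \le\ \binom d2-2 .
\]
The two sides agree when $d=4$. We do not know the exact value for $5\le d\le11$. Nor do we know whether every map of degree four for a quartic comes from a bitangent.
\end{remark}

\begin{remark} (\textbf{Curves with general moduli}).
Proposition \ref{PropC} is only an upper bound, and it leaves the leading term of $(\star)$ unchanged. Is $\irr(C^{(2)})$ asymptotic to $2g^2/9$ for a very general curve of genus $g$?
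\end{remark}

\appendix
\section{Linear series and lines on plane curves}

We gather here the properties of plane curves used in \S 3. Let $C\subseteq\PP^2$ be a smooth curve of degree $d\ge5$. The starting point is a theorem of Max Noether, for which see \cite[Theorem 2.1]{Hartshorne}.

\begin{theorem}\label{Noether}
Let $M$ be a line bundle on $C$ with $\deg M\le jd-e$, where $0\le j\le d-3$ and $0\le e<d$. Then
\[
h^0(M)\ \le\ \binom{j+2}{2}-\min\{e,\,j+1\}.
\]
\end{theorem}

\noindent In particular $\gon(C)=d-1$. The theorem also controls the Clifford index $\Cliff(M)=\deg M-2h^0(M)+2$.

\begin{corollary}\label{Clifford}
If $h^0(M)\ge2$ and $h^1(M)\ge2$, then $\Cliff(M)\ge d-4$. Equality can hold only if $\deg M=d$ or $\deg M=d(d-4)$.
\end{corollary}

\begin{proof}
By Serre duality we may assume that $\deg M\le g-1$. Write $\deg M=jd-e$ with $0\le e<d$, so that $1\le j\le d-4$. If $e\le j+1$, Theorem \ref{Noether} gives
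\[
\Cliff(M)\ \ge\ j(d-3-j)+e\ \ge\ d-4,
\]
and equality requires $e=0$ and $j\in\{1,d-4\}$. If $e>j+1$, then $j\ge2$ because $h^0(M)\ge2$, and
\[
\Cliff(M)\ \ge\ (j-1)(d-2-j)+(d-e)\ >\ d-4 . \qedhere
\]
\end{proof}

\begin{proposition}\label{Collinear}
Let $D\ne0$ be a reduced effective divisor on $C$ such that $|D|$ is base-point free. Then $\deg D\ge d-1$. If $\deg D\le2d-5$, then $D$ lies on a line. If $\deg D=2d-4$, then $h^0(D)=2$.
\end{proposition}

\begin{proof}
By Riemann--Roch, $D$ has the Cayley--Bacharach property in degree $m=d-3$: a curve of degree $m$ through all but one of its points contains the last. According to \cite[Lemma 2.4]{BCD}, such a set has at least $m+2$ points, and it is collinear if it has at most $2m+1$. This gives the first two statements.

Suppose that $\deg D=2d-4$ and $h^0(D)\ge3$. Remove one point from $D$, and then remove the base divisor of what is left. Applying the first two statements to the result, we find a line $\Lambda$ containing at least $d-1$ points of $D$. There are between $d-4$ and $d-3$ further points, so some curve of degree $d-4$ passes through all of them but one. Its union with $\Lambda$ violates the Cayley--Bacharach property.
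\end{proof}

Lastly, we record how the generality of $C$ enters.

\begin{lemma}\label{Generic}
A very general plane curve $C$ of degree $d\ge4$ satisfies $(i)$ and $(ii)$ below. If $d\ge9$, it also satisfies $(iii)$ and $(iv)$.
\begin{itemize}
\item[$(i)$.] There is no morphism of degree $\ge2$ from $C$ onto a curve of positive genus.
\item[$(ii)$.] No line has contact of order $\ge4$ with $C$ at a point. There are $\frac12d(d-2)(d^2-9)$ lines tangent to $C$ at more than one point, and each is simply tangent at exactly two points.
\item[$(iii)$.] No line contains ten points of $C$ that are exchanged in pairs by an involution of the line.
\item[$(iv)$.] No line contains five points of $C$ whose tangents pass through a common point off the line.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) follows from the classical fact that a very general plane curve has simple Jacobian. Statement (ii) is Pl\"ucker's description of the dual of a general plane curve. For (iii), the choice of a line, an involution on it, and five free orbits depends on $2+2+5=9$ parameters, whereas the ten points impose ten independent conditions on curves of degree $d$. For (iv), the line, the point off it, and the five points again depend on nine parameters. If the line is $z=0$ and the point is $[0,0,1]$, we are asking that an equation $F$ of $C$ and its derivative $\partial F/\partial z$ both vanish at five given points of $z=0$. These are once more ten independent conditions.
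\end{proof}

\end{document}
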